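# Sample-path large deviations for fully coupled multi-scale jump-diffusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a sample-path large deviation principle, with a rate function in action form, for the slow component of a two time-scale jump-diffusion in any dimension. Every coefficient may depend on both components, and the components may share their Brownian motion and their jumps. Kumar and Popovic obtained a fixed-time principle for scalar systems, assuming a comparison principle for the limiting Hamilton–Jacobi equation. We prove this comparison principle in three situations. In the main one the fast diffusion is elliptic and the slow noise may degenerate arbitrarily. Two examples show that it can fail without further hypotheses.

## 1 Introduction

Models in finance and biology often couple a slowly varying quantity to a rapidly fluctuating one. A price is driven by a quickly mean-reverting volatility, and a protein concentration by a gene that switches on and off. The influence usually runs in both directions, and one shock may move both variables at once. Some slow coordinates, such as an integrated variance, carry no noise of their own. Rare events like the crossing of a barrier concern the whole path of the slow variable.

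Kumar and Popovic [KP] studied scalar jump-diffusions of this kind with independent slow and fast jumps, using the methods of [FK, FFK]. Their Theorem 3 is a large deviation principle at a fixed time. It *assumes* a comparison principle for a Hamilton–Jacobi equation whose Hamiltonian is a principal eigenvalue. The same hypothesis appears in [Po]. The difficulty is that this Hamiltonian need not be coercive, and little is known about its dependence on the slow variable at large momenta.

Unconditional results, which go back to [FW, V], restrict the coupling or the noise. Puhalskii [Pu] treats fully coupled diffusions without jumps. His Condition 2.2 requires the slow noise either to vanish identically or to remain uniformly non-degenerate after the fast noise is projected out. Budhiraja, Dupuis and Ganguly [BDG] allow a degenerate slow diffusion when the fast process has finitely many states. Kraaij and Schlottke [KS] assume a compact fast state space and weak coupling, which excludes correlated noises and fast jump sizes that depend on the slow variable. Della Corte and Kraaij [DK] prove comparison for strongly coupled Hamiltonians under abstract continuity and compactness hypotheses, which they verify for a biochemical model. Convolution-type jump processes in locally periodic media are treated in [PPZ].

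We obtain the following results, in arbitrary dimensions and with common noises.

* The limiting Hamiltonian is always continuous. Whenever comparison holds, the large deviation principle holds on path space, with the action as rate function (Lemma 2 and Theorem 6).
* Comparison holds if the fast diffusion is elliptic and suitable Lipschitz and growth bounds are met (Theorem 5(ii)). This is the main result. No non-degeneracy is required of the slow noise. The jumps may be simultaneous and of infinite activity, and their sizes may depend on both variables. Even without jumps, this removes Puhalskii's dichotomy for Lipschitz systems with a linearly dissipative fast drift.
* Comparison also holds if the Hamiltonian is coercive or the fast motion is autonomous. In the model of [KP] it suffices that $|\rho|<1$ and that $\sigma(x,\cdot)$ is not almost everywhere zero for any $x$ (Corollary 7).
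* Comparison can fail under the standing assumptions alone. In particular, continuity of the Hamiltonian is not sufficient, contrary to Corollary 4(i) in the arXiv version of [KP] (Section 4.4).

The new step is an inequality between principal eigenvalues at nearby slow states, uniform in the momentum on sublevel sets of the Hamiltonian (Proposition 10). Its proof combines doubling of variables [CIL], read as a coupling as in [DFKN], with coupling by change of measure [W]. The remaining arguments adapt known ones: the entropy method of [DV], the one-step argument of [BS], and the control representation of [FK, KS].

Our results do not contain all of the work cited above. For instance, [Pu] allows time-dependent and less regular coefficients and includes the empirical measure of the fast process.

## 2 Two time-scale jump-diffusion

Let $W$ be a finite-dimensional Brownian motion. Let $\tilde N^{1/\epsilon}$ be an independent compensated Poisson random measure with intensity $\epsilon^{-1}\nu(dz)dt$, where $\nu$ is $\sigma$-finite. Consider

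$$
\begin{aligned}
dX_{\epsilon,t}&=(b+\epsilon b_0)\,dt+\sqrt\epsilon\,\sigma\,dW_t+\epsilon\int k\,\tilde N^{1/\epsilon}(dz,dt),\\
dY_{\epsilon,t}&=\frac1\epsilon b_1\,dt+\frac1{\sqrt\epsilon}\,\sigma_1\,dW_t+\int k_1\,\tilde N^{1/\epsilon}(dz,dt).
\end{aligned}\tag{2.1}
$$

All coefficients are evaluated at $(X_{\epsilon,t-},Y_{\epsilon,t-})$, and $k,k_1$ also depend on $z$. The slow variable lies in $\mathbb R^d$. The fast one lies in $E$, which is either a closed subset of $\mathbb R^m$ or the torus $\mathbb T^m$. Functions on the torus are regarded as periodic functions on $\mathbb R^m$. The model of [KP] is the case $d=m=1$ with $k$ and $k_1$ supported on disjoint sets of marks. We write $\langle y\rangle=(1+|y|^2)^{1/2}$.

For $\epsilon\in[0,1]$, let $\mathbb P^\epsilon_{x,y}$ refer to the solution of

$$
dZ=(b+\epsilon b_0)\,dt+\sigma\,dW+\int k\,d\tilde N^1,\qquad dY=b_1\,dt+\sigma_1\,dW+\int k_1\,d\tilde N^1,\tag{2.2}
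$$

with coefficients evaluated at $(x+\epsilon Z_{t-},Y_{t-})$ and $(Z_0,Y_0)=(0,y)$. For $\epsilon>0$, the process $(x+\epsilon Z_t,Y_t)$ has the law of $(X_{\epsilon,\epsilon t},Y_{\epsilon,\epsilon t})$. For $\epsilon=0$ we call (2.2) the system *frozen at $x$*.

The *exponential rate* of a real Itô semimartingale $S$ is the drift of $e^S$ divided by $e^S$. If $dS=\mathsf b\,dt+\mathsf s\cdot dW+\int\mathsf j\,d\tilde N^1$, it equals

$$
\mathsf b+\tfrac12|\mathsf s|^2+\int(e^{\mathsf j}-1-\mathsf j)\,d\nu .\tag{2.3}
$$

If the rate is at most $\Gamma_t$, then $\exp(S_t-\int_0^t\Gamma_s\,ds)$ is a supermartingale. For the frozen system and $w\in C^2$, the rate of $p\cdot Z+w(Y)$ is

$$
\begin{aligned}
\mathcal H_{x,p}w(y)={}&b\cdot p+b_1\cdot\nabla w+\tfrac12|\sigma^Tp+\sigma_1^T\nabla w|^2+\tfrac12\operatorname{tr}(\sigma_1\sigma_1^TD^2w)\\
&+\int\big(e^{p\cdot k+w(y+k_1)-w(y)}-1-p\cdot k-k_1\cdot\nabla w\big)\,d\nu .
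\end{aligned}
$$

Let $\mathcal L_\epsilon$ be the generator of (2.1), and put $H_\epsilon f=\epsilon e^{-f/\epsilon}\mathcal L_\epsilon e^{f/\epsilon}$. The following are our standing assumptions.

**Assumption 2.1 (Lipschitz condition).** The functions $b,b_0,b_1,\sigma,\sigma_1$ are locally Lipschitz in $(x,y)$, and so are $k,k_1$ as maps into $L^2(\nu)$. Solutions of (2.2) started in $E$ remain in $E$.

**Assumption 2.2 (Ergodicity condition).** For each $x$, the laws $\mathbb P^0_{x,y}(Y_1\in\cdot)$, $y\in E$, are all equivalent to one probability measure $\alpha^x$.

**Assumption 2.3 (Lyapunov condition).** There is a $C^2$ function $\zeta\ge0$ with compact sublevel sets in $E$ such that, for every $R$, the function
$$
y\mapsto\sup_{|x|,|p|\le R}\big[\mathcal H_{x,p}\zeta(y)+|p||b_0(x,y)|\big]
$$
is bounded above and tends to $-\infty$ as $y\to\infty$ in $E$. The last requirement is empty if $E$ is compact.

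**Assumption 2.4 (Growth condition).** There are $c_\Upsilon\ge0$ and a $C^2$ function $\Upsilon\ge0$ on $\mathbb R^d$ with compact sublevel sets such that $H_\epsilon(\Upsilon+\epsilon\zeta)\le c_\Upsilon$ for all $0<\epsilon\le1$.

The last two assumptions exclude explosion. In the model of [KP], the hypotheses made there imply Assumptions 2.1 and 2.2 and the limit in Assumption 2.3. We add the two upper bounds explicitly. The second, with $\Upsilon=\log(1+x^2)$, is the estimate on which the tightness proof in [KP, Section 3.3] rests.

**Remark 2.1.** The maps $(p,w)\mapsto\mathcal H_{x,p}w$ and $f\mapsto H_\epsilon f$ are convex and vanish at zero. So the assumptions, and Condition 3.1 below, persist when $(\zeta,\Upsilon)$ is replaced by $(\zeta/2,\Upsilon/2)$. We may therefore suppose that Assumption 2.3 holds for both $\zeta$ and $2\zeta$, and we do so in the proofs.

### 2.1 Examples

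**Lemma 1.** *Let $E=\mathbb R^m$ or $\mathbb T^m$. Suppose that for each $x$ the coefficients $b_1,\sigma_1,k_1$ are globally Lipschitz in $y$ (the last in $L^2(\nu)$), and that $\sigma_1\sigma_1^T$ is positive definite uniformly in $y$. Then Assumption 2.2 holds.*

*Proof.* We use a coupling of the type in [W]. Let $Y$ be the frozen process started at $y$. Let $Y'$ start at $y'$, with the same noises and the extra drift $2(Y_t-Y'_t)/(1-t)$. Itô's formula and Gronwall's lemma give $\mathbb E|Y_t-Y'_t|^2\le C(1-t)^4$. Hence the extra drift equals $\sigma_1(x,Y_t')c_t$ with $\mathbb E\int_0^1|c_t|^2dt<\infty$, and $Y_1'=Y_1$. By Girsanov's theorem, the law of $Y_1'$ is absolutely continuous with respect to $\mathbb P^0_{x,y'}(Y_1\in\cdot)$. Now exchange $y$ and $y'$. ∎

Call $\kappa(z)\ge0$ an *envelope* if $\int\kappa^2e^{c\kappa}d\nu<\infty$ for all $c>0$. Call the coefficients *regular* if:

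* $b,b_0,b_1,\sigma,\sigma_1$ are globally Lipschitz and $|b|+|b_0|+|\sigma|\le C\langle x\rangle$;
* for some envelope $\kappa$, the functions $k(\cdot,z)$ and $k_1(\cdot,z)$ are bounded by $\kappa(z)$ and are $\kappa(z)$-Lipschitz.

**Example 2.1 (Periodic fast motion).** The coefficients are regular, $E=\mathbb T^m$, and $\sigma_1\sigma_1^T$ is positive definite everywhere.

**Example 2.2 (Dissipative fast motion).** The coefficients are regular, $E=\mathbb R^m$, $y\cdot b_1\le C-|y|^2/C$, and one of the following holds.

* (a) The eigenvalues of $\sigma_1\sigma_1^T$ lie in $[\langle y\rangle/C,\,C\langle y\rangle]$.
* (b) They lie in $[1/C,C]$, and $k_1=0$.
* (c) They lie in $[1/C,C]$, $\kappa$ is bounded, and $\sigma_1,k_1$ do not depend on $x$ when $y$ is outside some ball.

Both examples satisfy Assumptions 2.1–2.4 with $\Upsilon=\log\langle x\rangle$. Ergodicity follows from Lemma 1. In Example 2.1 take $\zeta=0$. In Example 2.2 take $\zeta=c\langle y\rangle$ in cases (a) and (c), and $\zeta=c\langle y\rangle^2$ in case (b). For small $c$,
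$$
b_1\cdot\nabla\zeta+|\sigma_1^T\nabla\zeta|^2\le C'-\zeta/C' .
$$
The other terms of $\mathcal H_{x,p}\zeta$ are bounded for bounded $(x,p)$, and the other terms of $H_\epsilon(\Upsilon+\epsilon\zeta)$ are bounded uniformly.

## 3 Large deviation principle

Assumptions 2.1–2.4 are in force throughout this section. For uniformly bounded Borel functions $h_\epsilon$ on $\mathbb R^d\times E$, put
$$
u_\epsilon(t,x,y)=\epsilon\log\mathbb E\big[e^{h_\epsilon(X_{\epsilon,t},Y_{\epsilon,t})/\epsilon}\,\big|\,X_{\epsilon,0}=x,\ Y_{\epsilon,0}=y\big].
$$
Formally $\partial_tu_\epsilon=H_\epsilon u_\epsilon$. The ansatz $u_\epsilon\approx u(t,x)+\epsilon w(y)$ leads to an eigenvalue problem for the semigroup
$$
P^{x,p}_tg(y)=\mathbb E^0_{x,y}\big[e^{p\cdot Z_t}g(Y_t)\big].
$$
We define its principal eigenvalue as a growth rate, so that no eigenfunction is needed.

**Lemma 2.** *The limit*
$$
\overline H(x,p)=\lim_{n\to\infty}\frac1n\log P_n^{x,p}1(y)\tag{3.1}
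$$
*exists, is finite, and does not depend on $y$. The function $\overline H$ is jointly continuous and convex in $p$. Moreover $\overline H(x,0)=0$ and $\overline H(x,\nabla\Upsilon(x))\le c_\Upsilon$.*

The limiting equation is
$$
\partial_tu=\overline H(x,\nabla u).\tag{3.2}
$$
We say that *the comparison principle holds* if the following is true for every $T$. Whenever $u$ is a bounded upper semicontinuous viscosity subsolution and $v$ a bounded lower semicontinuous supersolution on $[0,T)\times\mathbb R^d$, with $u(0,\cdot)\le v(0,\cdot)$, we have $u\le v$.

Define
$$
L(x,q)=\sup_p\{p\cdot q-\overline H(x,p)\},\qquad I(\phi)=\int_0^TL(\phi_t,\dot\phi_t)\,dt\tag{3.3}
$$
for absolutely continuous $\phi$ with $\phi_0=x_0$, and $I(\phi)=\infty$ otherwise. Let
$$
S_th(x)=\sup\Big\{h(\phi_t)-\int_0^tL(\phi_s,\dot\phi_s)\,ds:\ \phi_0=x\Big\}.
$$
For $h\in C_b(\mathbb R^d)$, write $h_\epsilon\rightsquigarrow h$ if the $h_\epsilon$ are uniformly bounded and
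$$
\limsup\,[h_\epsilon(x_\epsilon,y_\epsilon)-\epsilon\zeta(y_\epsilon)]\le h(x)\le\liminf\,[h_\epsilon(x_\epsilon,y_\epsilon)+\epsilon\zeta(y_\epsilon)]
$$
whenever $\epsilon\to0$ and $x_\epsilon\to x$, with $y_\epsilon\in E$ arbitrary.

**Lemma 3.** *Suppose the comparison principle holds and $h_\epsilon\rightsquigarrow h$. Then $S_th(x)$ is bounded and continuous in $(t,x)$, and $u_\epsilon$ converges to it locally uniformly. For each $t$ we have $u_\epsilon(t,\cdot,\cdot)\rightsquigarrow S_th$.*

**Lemma 4.** *For every initial point and all $T,r>0$,*
$$
\lim_{\eta\to0}\limsup_{\epsilon\to0}\epsilon\log\mathbb P\Big(\sup_{s,t\le T,\ |t-s|\le\eta}|X_{\epsilon,t}-X_{\epsilon,s}|>r\Big)=-\infty .
$$

Two further conditions enter the comparison theorem. Unprimed coefficients are evaluated at $(x,y)$ and primed ones at $(x',y')$.

**Condition 3.1 (Weighted Lipschitz bounds).** For each $R$ there are $C_0\ge1$, a continuous function $U\ge1$ on $E$, and an envelope $\kappa$ with the following properties. For $|x|,|x'|\le R$, $|y-y'|\le1$ and $\Delta=|x-x'|+|y-y'|$,
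$$
\begin{gathered}
\mathcal H_{x,0}\zeta\le C_0-U/C_0,\qquad |b-b'|+|b_1-b_1'|\le C_0U(y)\Delta,\\
|\sigma-\sigma'|^2+|\sigma_1-\sigma_1'|^2\le C_0U(y)\Delta^2,\qquad |k-k'|+|k_1-k_1'|\le\kappa\Delta .
\end{gathered}
$$

**Condition 3.2 (Elliptic fast diffusion).** The space $E$ is $\mathbb R^m$ or $\mathbb T^m$. With $C_0$ and $U$ as above, the least eigenvalue $\ell(x,y)$ of $\sigma_1\sigma_1^T$ satisfies, for $|x|\le R$,
$$
U+|b|+|b_1|+|\sigma|^2+|\sigma_1|^2+\int|k_1|^2d\nu\le C_0\,\ell .
$$

On the torus, Condition 3.2 says only that $\ell>0$. On $\mathbb R^m$ it is also a growth restriction, which can often be met by changing the fast coordinate (Section 4.2).

**Theorem 5.** *The comparison principle holds in each of the following cases.*

* *(i) $\overline H(x,p)\to\infty$ as $|p|\to\infty$, for each $x$.*
* *(ii) Conditions 3.1 and 3.2 hold.*
* *(iii) Condition 3.1 holds, and $b_1,\sigma_1,k_1$ do not depend on $x$.*

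**Theorem 6.** *In each case of Theorem 5, and more generally whenever the comparison principle holds, the following is true for every initial point $(x_0,y_0)$ and every $T$. The family $\{X_\epsilon\}$ satisfies the large deviation principle in $D([0,T];\mathbb R^d)$, with speed $1/\epsilon$ and the good rate function $I$ of (3.3).*

*Proof.* The function $I$ is good by Lemma A.1. Let $t_1<\dots<t_n\le T$, and let $h_1,\dots,h_n$ be bounded and Lipschitz. The relation $\rightsquigarrow$ is preserved by adding $h_i$ to both sides. So the Markov property and $n$ applications of Lemma 3 give
$$
\lim_{\epsilon\to0}\epsilon\log\mathbb E\,e^{\sum_ih_i(X_{\epsilon,t_i})/\epsilon}=\sup_\phi\Big\{\sum_ih_i(\phi_{t_i})-I(\phi)\Big\}.\tag{3.4}
$$
Here paths are continued after $t_n$ at zero cost, using Lemma A.1.

Consider the polygonal interpolations of $X_\epsilon$ with mesh at most $\epsilon$. By Lemma 4 they are exponentially equivalent to $X_\epsilon$ in the uniform norm, and exponentially tight in $C([0,T];\mathbb R^d)$ along any sequence $\epsilon\to0$. An exponentially tight sequence has a subsequence satisfying a large deviation principle with some good rate function $\tilde I$ [FK, Theorem 3.7]. By Varadhan's lemma, (3.4) also holds with $\tilde I$ in place of $I$.

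Fix a continuous $\phi$ and a dense sequence $(s_i)$ in $[0,T]$. Put $F_n(\psi)=n\sum_{i\le n}(1\wedge|\psi_{s_i}-\phi_{s_i}|)$. Then $\inf(F_n+\tilde I)=\inf(F_n+I)$. Both rate functions are good, so letting $n\to\infty$ gives $\tilde I(\phi)=I(\phi)$. The subsequential limit is therefore unique, and exponential equivalence transfers the principle to $X_\epsilon$ [DZ, Theorem 4.2.13]. ∎

The fixed-time principle follows by contraction. The next two corollaries are proved in Section 4.

**Corollary 7.** *Consider the scalar model of [KP] under Assumptions 2.1–2.4, with Brownian correlation $|\rho|<1$. Suppose $\alpha^x\{y:\sigma(x,y)\ne0\}>0$ for each $x$. Then the comparison principle and the conclusion of Theorem 6 hold.*

**Corollary 8.** *The comparison principle and the conclusion of Theorem 6 hold in Examples 2.1 and 2.2.*

Lemma 2 is proved in Section 3.1, Lemma 3 in Section 3.2, Theorem 5 in Section 3.3 and Lemma 4 in Section 3.4.

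### 3.1 The limiting Hamiltonian

Fix $r\in(0,1]$ and let $\tau=\inf\{t:\epsilon|Z_t|\ge r\}$, so that $\tau=\infty$ when $\epsilon=0$. The following estimates hold under $\mathbb P^\epsilon_{x,y}$. Their constants are uniform in $\epsilon\in[0,1]$, in $y$, and in $(x,p)$ in a bounded set. For $j=1,2$, stopping times $\varsigma\le t\wedge\tau$, $a\in\mathbb R$, $\beta\in(0,1]$ and $M>0$:

$$
\mathbb E\,e^{p\cdot Z_\varsigma+j\zeta(Y_\varsigma)}\le e^{Ct+j\zeta(y)},\tag{3.5}
$$
$$
e^{-at}\mathbb E[e^{p\cdot Z_t+\zeta(Y_t)};t<\tau]\le e^{\zeta(y)}+C_a\int_0^te^{-as}\mathbb E[e^{p\cdot Z_s};s<\tau]\,ds,\tag{3.6}
$$
$$
\mathbb E[e^{p\cdot Z_t};t<\tau]\le e^{C_\beta t+\beta\zeta(y)},\tag{3.7}
$$
$$
\mathbb P(\tau\le t)\le 2d\,e^{\zeta(y)+C_Mt-Mr/\epsilon}.\tag{3.8}
$$

Estimate (3.5) is the supermartingale property. Estimate (3.6) follows from Itô's formula and Fatou's lemma, because $(\mathcal H_{x,p}\zeta+|p||b_0|-a)e^\zeta$ is bounded above. Jensen's inequality and (3.5) at $p/\beta$ give (3.7). Applying (3.5) at $p=\pm M\sqrt d\,e_i$ gives (3.8).

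Combining (3.6) and (3.7) with $\beta=1/2$, we get
$$
e^{-\zeta(y)}\mathbb E[e^{p\cdot Z_t+\zeta(Y_t)};t<\tau]\le e^{at}+C_{a,t}\,e^{-\zeta(y)/2}.\tag{3.9}
$$
Since $a$ is arbitrary, for fixed $t>0$ the left side tends to zero uniformly as $y\to\infty$. Define
$$
A_t^+(x,p)=\sup_Ee^{-\zeta}P_t^{x,p}e^{\zeta},\qquad A_t^-(x,p)=\inf_Ee^{\zeta}P_t^{x,p}e^{-\zeta}.
$$

**Lemma 9.** *Let $t>0$, $0\le\epsilon_j\to0$, $x_j\to x$ and $\sup_j\epsilon_j\zeta(y_j)<\infty$. Let $f_j$ be continuous functions with $f_j(z)\to p\cdot z$ locally uniformly and $|f_j(z)|\le C(1+|z|)$ when $\epsilon_j|z|\le r$. Put*
$$
a_j^\pm=\mathbb E^{\epsilon_j}_{x_j,y_j}\big[e^{f_j(Z_t)\pm(\zeta(Y_t)-\zeta(y_j))};t<\tau\big].
$$
*Then $\limsup a_j^+\le A_t^+(x,p)$ and $\liminf a_j^-\ge A_t^-(x,p)$.*

*Proof.* By (3.8), $\mathbb P(t<\tau)\to1$. On this event, $e^{|f_j(Z_t)|}$ is bounded by a constant times a finite sum of exponentials of linear functions of $Z_t$. Passing to a subsequence, we may assume that $y_j\to y$ or $y_j\to\infty$.

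If $y_j\to y$, the solutions of (2.2) converge in probability, since the coefficients are locally Lipschitz and the limit does not explode. The integrands are bounded in $L^2$ by (3.5) for $2\zeta$. Hence $a_j^\pm\to e^{\mp\zeta(y)}P^{x,p}_te^{\pm\zeta}(y)$.

If $y_j\to\infty$, then $a_j^+\to0$ by (3.9). The same holds for the quantity $\tilde a_j^+$ defined with $-f_j$. By Cauchy–Schwarz, $a_j^-\tilde a_j^+\ge\mathbb P(t<\tau)^2$, so $a_j^-\to\infty$. ∎

The proof also shows that $P_t^{x,p}g$ is continuous when $g$ is continuous and $|g|\le Ce^\zeta$, and that $e^\zeta P_1^{x,p}e^{-\zeta}\to\infty$ at infinity.

**Proof of Lemma 2.** Fix $(x,p)$ and drop it from the notation. The sequence $A_n^+$ is submultiplicative and $A_n^-$ is supermultiplicative. Also $A_1^->0$, $A_1^+<\infty$, and
$$
A_n^-e^{-\zeta}\le P_n1\le A_n^+e^\zeta .
$$
So $\overline H:=\inf_n\frac1n\log A_n^+$ is finite. We claim that
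$$
\overline H=\inf_n\tfrac1n\log A_n^+=\sup_n\tfrac1n\log A_n^- .\tag{3.10}
$$
Fix $\lambda<\overline H$. It suffices to find $c>0$ with $A_n^-\ge ce^{\lambda n}$ for all $n$.

*Step 1: a stationary chain.* Let $K(y,dy')=e^{-\zeta(y)}P_1(y,dy')e^{\zeta(y')}$. Each measure $K(y,\cdot)$ is equivalent to $\alpha^x$. Write $K=e^{G}\Pi$, where $G=\log K1$ is continuous and tends to $-\infty$ at infinity, and $\Pi$ is a Feller Markov kernel.

Start the $\Pi$-chain at a maximum point of $K^n1$, and reweight its law by $e^{\sum_{i<n}G(Y_i)}/A_n^+$. Under the new law, let $\pi_n$ be the average over $i<n$ of the laws of $(Y_i,Y_{i+1})$, and let $\mu_n$ be its first marginal. The chain rule and convexity of relative entropy give
$$
0\le\operatorname{Ent}(\pi_n\,|\,\mu_n\otimes\Pi)\le\int G\,d\mu_n-\overline H .
$$
Hence $(\mu_n)$ is tight. The two marginals of $\pi_n$ differ by at most $2/n$ in total variation. By semicontinuity, a limit point $\pi$ satisfies the same inequality, and its marginals are equal, say to $\mu$.

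It follows that $\mu\ll\alpha^x$ and that $g=d\pi/d(\mu\otimes K)$ exists, with $\log g\in L^1(\pi)$ and $\int\log g\,d\pi\le-\overline H$.

*Step 2: a pointwise bound.* Let $\mathbb Q$ be the law of the stationary Markov chain with pair distribution $\pi$. By Birkhoff's theorem there is $c>0$ such that, for large $n$,
$$
\mathbb Q\Big(\prod_{i<n}g(Y_i,Y_{i+1})\le e^{-\lambda n}\Big)\ge2c .
$$
Put $\varphi=e^{-2\zeta}$. Given $y$, let $f=d\mu/dK(y,\cdot)$, and choose $\eta>0$ with $\mu(f>1/\eta)+\mu(\varphi<\eta)\le c$. For large $n$,
$$
K^{n+1}\varphi(y)\ge\mathbb E^{\mathbb Q}\Big[\frac{\varphi(Y_n)}{f(Y_0)\prod_{i<n}g(Y_i,Y_{i+1})}\Big]\ge c\eta^2e^{\lambda n}.
$$
Thus $\psi=\inf_{n\ge0}e^{-\lambda n}K^n\varphi$ is positive everywhere. It is also upper semicontinuous.

*Step 3: uniformity.* The closed sets $\{\psi\ge1/j\}$ cover $\operatorname{supp}\alpha^x$. By Baire's theorem, one of them contains a non-empty set $O\cap\operatorname{supp}\alpha^x$ with $O$ open. Then
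$$
K^{n+1}\varphi\ge e^{\lambda n}K\psi\ge e^{\lambda n}K(\cdot,O)/j ,
$$
and $K(\cdot,O)$ is positive and lower semicontinuous. Since $K^n\varphi=e^{-\zeta}P_ne^{-\zeta}$, each compact $F$ has a constant $c_F\in(0,1]$ such that
$$
P_ne^{-\zeta}\ge c_F\,e^{\lambda n}e^{-\zeta}\quad\text{on }F,\text{ for all }n\ge0 .
$$
Choose $F$ so that $P_1e^{-\zeta}\ge e^\lambda e^{-\zeta}$ off $F$. Induction on $n$, using $P_{n+1}=P_1P_n$ off $F$, extends the bound to all of $E$. This proves (3.10), and hence (3.1).

By Lemma 9 with $\epsilon_j=0$, the function $A_n^+$ is upper semicontinuous in $(x,p)$ and $A_n^-$ is lower semicontinuous. So (3.10) shows that $\overline H$ is continuous. Convexity follows from Hölder's inequality, and $\overline H(x,0)=0$ is clear.

Finally, letting $\epsilon\to0$ in Assumption 2.4 and using Fatou's lemma gives $\mathcal H_{x,\nabla\Upsilon(x)}\zeta\le c_\Upsilon$. Hence $A_n^+(x,\nabla\Upsilon(x))\le e^{c_\Upsilon n}$. ∎

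### 3.2 Convergence to viscosity solutions

**Proof of Lemma 3.** With limits taken as $\epsilon\to0$ and $(t',x')\to(t,x)$, define
$$
\overline u(t,x)=\limsup\,\sup_y\,[u_\epsilon(t',x',y)-\epsilon\zeta(y)],\qquad
\underline u(t,x)=\liminf\,\inf_y\,[u_\epsilon(t',x',y)+\epsilon\zeta(y)].
$$
Let $c=\sup_\epsilon\|h_\epsilon\|_\infty$. Then $-c\le\underline u\le\overline u\le c$, and only points with $\epsilon\zeta(y)\le2c+1$ matter in these definitions.

*The equation.* Let $f\in C^1$, and let $\overline u-f$ have a strict maximum at $(t,x)$, with $t>0$, over a closed ball $B$ of radius $2r$ about this point. Choose $(t_\epsilon,x_\epsilon,y_\epsilon)$ at which $u_\epsilon-\epsilon\zeta-f$ is within $\epsilon^2$ of its supremum over $B\times E$. Along a subsequence, $(t_\epsilon,x_\epsilon)\to(t,x)$ and $\epsilon\zeta(y_\epsilon)$ is bounded. Fix $n$ and put
$$
f_\epsilon(z)=\frac{f(t_\epsilon-\epsilon n,x_\epsilon+\epsilon z)-f(t_\epsilon,x_\epsilon)}\epsilon\longrightarrow-n\,\partial_tf(t,x)+\nabla f(t,x)\cdot z .
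$$
The Markov property at time $\epsilon n$ gives
$$
1\le e^{\epsilon}\,\mathbb E^\epsilon_{x_\epsilon,y_\epsilon}\big[e^{f_\epsilon(Z_n)+\zeta(Y_n)-\zeta(y_\epsilon)};n<\tau\big]+e^{2c/\epsilon}\,\mathbb P^\epsilon_{x_\epsilon,y_\epsilon}(\tau\le n).
$$
The last term tends to zero by (3.8). Lemma 9 yields $\partial_tf\le\frac1n\log A_n^+(x,\nabla f)$ at $(t,x)$. By (3.10), $\overline u$ is a subsolution of (3.2).

At a strict minimum of $\underline u-f$, the same construction gives
$$
1\ge e^{-\epsilon}\,\mathbb E^\epsilon_{x_\epsilon,y_\epsilon}\big[e^{f_\epsilon(Z_n)-\zeta(Y_n)+\zeta(y_\epsilon)};n<\tau\big].
$$
Hence $\partial_tf\ge\frac1n\log A_n^-(x,\nabla f)$ for all $n$, and $\underline u$ is a supersolution.

*The initial value.* Fix $x$ and $\gamma>0$. For some $r$ and all small $\epsilon$, we have $|h_\epsilon-h(x)|\le\gamma+\epsilon\zeta$ on $B_{2r}(x)\times E$. Start from $x'\in B_r(x)$ and from $y$ with $\epsilon\zeta(y)\le2c+1$. Taking $M$ large and then $t$ small in (3.8) gives
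$$
\mathbb P(\tau\le t/\epsilon)\le2d\,e^{-(2c+1)/\epsilon}.
$$
By (3.5) and Cauchy–Schwarz, for small $\epsilon$,
$$
\mathbb E[e^{\zeta(Y_{t/\epsilon})};t/\epsilon<\tau]\le e^{\zeta(y)+Ct/\epsilon},\qquad
\mathbb E[e^{-\zeta(Y_{t/\epsilon})};t/\epsilon<\tau]\ge\tfrac14e^{-\zeta(y)-Ct/\epsilon}.
$$
Therefore $\overline u(0,x)\le h(x)+\gamma$ and $\underline u(0,x)\ge h(x)-\gamma$. So both equal $h(x)$.

*Identification.* Let $w(t,x)=S_th(x)$, with upper and lower semicontinuous envelopes $w^*$ and $w_*$. Lemma A.1 and the comparison principle give $w^*\le\underline u\le\overline u\le w_*$. All four functions therefore equal $w$, which proves the lemma. ∎

### 3.3 Comparison principle

By Lemma A.2, Theorem 5 follows from the next inequality.

**Proposition 10.** *In each case of Theorem 5, every $R$ has a constant $C_R$ with the following property. For $\theta\in[\frac12,1)$ and $M>0$ there is $\omega>0$ such that*
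$$
\overline H(x,\theta p)\le\theta\,\overline H(x',p)+C_R(1-\theta)\tag{3.11}
$$
*whenever $|x|,|x'|\le R$, $\;|x-x'|(1+|p|)\le\omega^2$ and $\overline H(x',p)\le M$.*

*Proof in case (i).* Since $\overline H$ is continuous, convex in $p$ and zero at $p=0$, coercivity is locally uniform in $x$. So $\overline H(x',p)\le M$ confines $p$ to a bounded set. For small $\omega$, convexity and uniform continuity give
$$
\overline H(x,\theta p)\le\theta\overline H(x,p)\le\theta\overline H(x',p)+1-\theta .
$$

*Proof in case (ii).* Put $\beta=(1-\theta)/2$ and $\Lambda=(1+|p|)/\omega$. Then
$$
1+|p|=\omega\Lambda,\qquad \Lambda|x-x'|\le\omega .\tag{3.12}
$$
Thus the length $1/\Lambda$ is much larger than $|x-x'|$ and much smaller than $1/(1+|p|)$. We double the fast variable on this scale.

Fix $\lambda<\overline H(x,\theta p)$ and $a\in(\overline H(x',p),M+1]$. Take $\omega\le1/2$ with $\omega^2(M+1)\le1$, so that $a\le\Lambda^2$. Below, $C$ depends only on $R$, and $C_\theta$ only on $R$ and $\theta$.

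*Step 1: sub- and superharmonic functions.* By (3.10), choose $n$ with $A_n^-(x,\theta p)\ge e^{\lambda n}$. With $C_a\ge0$ the constant in (3.6) at $(x',p)$, put
$$
v=\int_0^ne^{-\lambda t}P_t^{x,\theta p}e^{-\zeta}\,dt,\qquad u=e^\zeta+C_a\int_0^\infty e^{-at}P_t^{x',p}1\,dt .
$$
The second integral converges locally uniformly, by (3.5) and (3.10). Both functions are positive and continuous. The choice of $n$ and estimate (3.6) give, respectively,
$$
P_t^{x,\theta p}v\ge e^{\lambda t}v,\qquad P_t^{x',p}u\le e^{at}u .\tag{3.13}
$$
By (3.7), $ve^{-\beta\zeta/2}$ is bounded. Also $u\ge e^\zeta$.

Let $\Phi(y,y')=J\langle\Lambda(y-y')\rangle$, where $J\ge1$ is chosen in Step 2. The preceding bounds, or periodicity on the torus, show that
$$
\log v(y)-\beta\zeta(y)-\theta\log u(y')-\Phi(y,y')\tag{3.14}
$$
attains its maximum over $\mathbb R^m\times\mathbb R^m$ at some point $(\bar y,\bar y')$. Put $\bar\xi=\Lambda(\bar y-\bar y')$.

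*Step 2: $|\bar\xi|\le1$.* Let $w=-\Phi(\bar y,\cdot)/\theta$. Then $\log u-w$ has a global minimum at $\bar y'$. Moreover $|\nabla w|\le2J\Lambda$ and $\|D^2w\|\le2J\Lambda^2$. Using $e^s-1\ge s$ and Taylor's formula in the jump term, we obtain
$$
\mathcal H_{x',p}w\ge\mathcal K:=\tfrac14\ell|\nabla w|^2-\tfrac12|\sigma|^2|p|^2-|b||p|-2J\Lambda|b_1|-J\Lambda^2\Big(|\sigma_1|^2+\int|k_1|^2d\nu\Big),
$$
with coefficients evaluated at $x'$. The function $\mathcal K$ is continuous.

We claim that $\mathcal K(\bar y')\le a$. Suppose not, and run the system frozen at $x'$ from $\bar y'$. Stop it at time $1$ or on leaving a small ball. Then $e^{p\cdot Z_t+w(Y_t)-at}$ is a local submartingale with strictly positive drift. Since $w\le0$, (3.5) bounds it in $L^2$ over stopping times, so its expectation strictly increases. But it lies below a multiple of the supermartingale $e^{p\cdot Z_t-at}u(Y_t)$, with equality at time zero. This is a contradiction.

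Now $|\nabla w(\bar y')|\ge J\Lambda|\bar\xi|/\langle\bar\xi\rangle$. Condition 3.2, together with $1+|p|\le\Lambda$ and $a\le\Lambda^2$, turns $\mathcal K(\bar y')\le a$ into
$$
\ell J^2\Lambda^2\frac{|\bar\xi|^2}{1+|\bar\xi|^2}\le C\,\ell J\Lambda^2 ,
$$
with $C$ independent of $J$. Fix $J=\max(2C,1)$, which depends only on $R$. Then $|\bar\xi|\le1$.

*Step 3: coupling.* Let $(Z,Y)$ be the system frozen at $x$ and started at $\bar y$. Let $(Z',Y')$ be the system frozen at $x'$ and started at $\bar y'$, driven by the same Poisson measure and by $W_t+ct$. The constant vector $c$ is chosen in Step 4. Put $D_t=e^{-c\cdot W_t-|c|^2t/2}$. By Girsanov's theorem, (3.13) and Condition 3.1, the processes
$$
M_t^0=D_t\,e^{p\cdot Z_t'-at}\,\frac{u(Y_t')}{u(\bar y')},\qquad
M_t^1=\exp\Big(\zeta(Y_t)-\zeta(\bar y)-\int_0^t\big(C_0-U(Y_s)/C_0\big)ds\Big)
$$
are supermartingales. Define $\Theta$ by
$$
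\beta\Theta_t=\theta p\cdot(Z_t-Z_t')-\theta\log D_t+\Phi(Y_t,Y_t')-\Phi(\bar y,\bar y').
$$
Because $(\bar y,\bar y')$ maximizes (3.14),
$$
e^{\theta p\cdot Z_t}\frac{v(Y_t)}{v(\bar y)}\le e^{\theta at}\,(M_t^0)^\theta\,e^{\beta(\zeta(Y_t)-\zeta(\bar y))}\,e^{\beta\Theta_t}.\tag{3.15}
$$

We bound the exponential rate of $\Theta$ at a state $(y,y')$ where $\xi=\Lambda(y-y')$ satisfies $|\xi|\le2$. Put $\delta=|\xi|+\omega\le3$ and $U_*=\min(U(y),U(y'))$. By (3.12), we have $|y-y'|\le1$ and $|p|\Delta\le\Lambda\Delta\le\delta$. The first two derivatives of $\langle\cdot\rangle$ are bounded by one. Itô's formula and Condition 3.1, applied in both orders, therefore show that $\beta\Theta$ has

* drift at most $CU_*\delta+|p||\sigma'||c|+|c|^2-J\Lambda\,\xi\cdot\sigma_1'c/\langle\xi\rangle$;
* Brownian coefficient of norm at most $|c|+C\delta\sqrt{U_*}$;
* jumps of size at most $(1+J)\delta\kappa$.

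Since $\kappa$ is an envelope, (2.3) shows that the exponential rate of $\Theta$ is at most the continuous function
$$
\Gamma(y,y')=C_\theta\big(U_*\delta+|p||\sigma'||c|+|c|^2\big)-\frac{J\Lambda}{\beta}\,\frac{\xi\cdot\sigma_1'c}{\langle\xi\rangle}.
$$

*Step 4: choice of $c$.* If $|\bar\xi|\le\sqrt\omega$, take $c=0$. Then $\Gamma(\bar y,\bar y')\le2C_\theta\sqrt\omega\,U(\bar y)$.

If $\sqrt\omega<|\bar\xi|\le1$, take $c=\sigma_1(x',\bar y')^T\bar\xi/|\bar\xi|$. With $\ell=\ell(x',\bar y')$, we have $\bar\xi\cdot\sigma_1'c\ge\ell\sqrt\omega$. By Condition 3.2, each of $U_*$, $|c|^2$ and $|\sigma'||c|$ is at most $C\ell$. So by (3.12),
$$
\Gamma(\bar y,\bar y')\le\ell\big(C_\theta(1+|p|)-\Lambda\sqrt\omega\big)=\ell\Lambda\big(C_\theta\,\omega-\sqrt\omega\big).
$$

In both cases $\Gamma(\bar y,\bar y')\le U(\bar y)/C_0$, once $\omega$ is small in terms of $R$ and $\theta$.

*Step 5: conclusion.* Choose a neighbourhood of $(\bar y,\bar y')$ on which $|\xi|<2$ and $\Gamma(y,y')<U(y)/C_0+1$. Let $\varsigma>0$ be the minimum of $1$ and the exit time of $(Y,Y')$ from this neighbourhood. The process $M_t^2=\exp(\Theta_t-\int_0^t\Gamma\,ds)$, stopped at $\varsigma$, is a supermartingale.

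By (3.13), $e^{\theta p\cdot Z_t-\lambda t}v(Y_t)$ is a submartingale. Optional stopping and (3.15) give
$$
1\le\mathbb E\Big[(M^0_\varsigma)^\theta(M^1_\varsigma)^\beta(M^2_\varsigma)^\beta\,e^{(\theta a+\beta(C_0+1)-\lambda)\varsigma}\Big].
$$
Since $\theta+2\beta=1$, Hölder's inequality bounds the expectation of the product of the first three factors by one. Hence $\lambda\le\theta a+\beta(C_0+1)$. Letting $\lambda\uparrow\overline H(x,\theta p)$ and $a\downarrow\overline H(x',p)$ proves (3.11).

*Proof in case (iii).* Drive the systems frozen at $x$ and $x'$ by the same noises from the same point $\bar y$, so that $Y=Y'$. Keep $\beta$ and $M^1$ as above, and put $\beta\Theta=\theta p\cdot(Z-Z')$. By Condition 3.1, the exponential rate of $\Theta$ is at most $C_\theta\omega U$, which is at most $U/C_0$ for small $\omega$. With $M_t^2=\exp(\Theta_t-\int_0^tU(Y_s)/C_0\,ds)$, we have
$$
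e^{\theta p\cdot Z_t}\le(e^{p\cdot Z_t'})^\theta(M_t^1)^\beta(M_t^2)^\beta\,e^{\beta\zeta(\bar y)+\beta C_0t}.
$$
Hölder's inequality and (3.1) give (3.11). ∎

### 3.4 Exponential tightness

**Proof of Lemma 4.** Let $T_R$ be the first time at which $|X_{\epsilon,t}|\ge R$. Assumption 2.4 and optional stopping give
$$
\limsup_{\epsilon\to0}\epsilon\log\mathbb P(T_R\le T)\le\Upsilon(x_0)+c_\Upsilon T-\inf_{|x|\ge R}\Upsilon .
$$
Assumption 2.3 at $p=0$ gives $\mathbb E[e^{\zeta(Y_{\epsilon,t})};t<T_R]\le e^{\zeta(y_0)+C_RT/\epsilon}$ for $t\le T$. By the Markov property and (3.8), for $r\le1$,
$$
\mathbb P\Big(\sup_{s\le\eta}|X_{\epsilon,t+s}-X_{\epsilon,t}|\ge r,\ t<T_R\Big)\le2d\,e^{\zeta(y_0)+(C_RT+C_{M,R}\eta-Mr)/\epsilon}.
$$
Apply this with $r/3$ in place of $r$, and sum over the multiples $t$ of $\eta$ in $[0,T]$. Then let $\epsilon\to0$, $\eta\to0$, $M\to\infty$ and $R\to\infty$, in this order. ∎

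## 4 Examples

### 4.1 The scalar model of Kumar and Popovic

**Proof of Corollary 7.** In the frozen system we can write
$$
Z=Z^0+\sqrt{1-\rho^2}\int\sigma(x,Y_t)\,dB_t ,
$$
where $B$ is a Brownian motion independent of $(Z^0,Y)$. Integrating out $B$ and applying Jensen's inequality gives
$$
\log\mathbb E\,e^{pZ_n}\ge p\,\mathbb EZ_n^0+\tfrac12(1-\rho^2)p^2\int_0^n\mathbb E\,\sigma^2(x,Y_t)\,dt .
$$
Since $\mathbb Ee^{\pm Z^0_n}\le\mathbb Ee^{\pm Z_n}$, the variable $Z_n^0$ is integrable and $|\mathbb EZ_n^0|\le Cn$.

By (3.6) with $p=0$ and $a=-1$, the laws of $Y_t$ are tight. The function $P_1^{x,0}(\sigma^2(x,\cdot)\wedge1)$ is continuous and positive, so $\inf_{t\ge1}\mathbb E\sigma^2(x,Y_t)>0$. Thus $\overline H(x,p)\ge c_xp^2-C_x|p|$ with $c_x>0$, and Theorem 5(i) applies. ∎

### 4.2 Elliptic fast motion and stochastic volatility

**Proof of Corollary 8.** In Examples 2.1 and 2.2(a), Conditions 3.1 and 3.2 hold with $U=1$.

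In cases (b) and (c) we use the fast coordinate $\hat y=\chi(y):=\langle y\rangle y$. This changes neither $X_\epsilon$ nor $\overline H$, and it preserves Assumptions 2.2–2.4. The matrix $D\chi$ is symmetric with eigenvalues in $[\langle y\rangle,2\langle y\rangle]$, and $D^2\chi$ and $D^3\chi$ are bounded. The new fast coefficients are
$$
\hat\sigma_1=D\chi\,\sigma_1,\qquad\hat k_1=\chi(y+k_1)-\chi(y),
$$
$$
\hat b_1=D\chi\,b_1+\tfrac12\,\sigma_1\sigma_1^T\!:\!D^2\chi+\int(\hat k_1-D\chi\,k_1)\,d\nu .
$$
The last two terms of $\hat b_1$ are bounded and Lipschitz in $(x,y)$.

If $|\hat y-\hat y'|\le1$, then $\langle y\rangle|y-y'|\le C|\hat y-\hat y'|$. For $|x|,|x'|\le R$ it follows that
$$
\begin{aligned}
|\hat b_1-\hat b_1'|&\le C|\hat y-\hat y'|+C\langle y\rangle|x-x'|,\\
|\hat\sigma_1-\hat\sigma_1'|&\le C|\hat y-\hat y'|+C\langle y\rangle|\sigma_1(x,y)-\sigma_1(x',y)|,\\
|\hat k_1-\hat k_1'|&\le C\kappa|\hat y-\hat y'|+C\langle y\rangle|k_1(x,y,z)-k_1(x',y,z)| .
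\end{aligned}
$$
The slow coefficients keep their Lipschitz bounds, because $\chi^{-1}$ is $1$-Lipschitz. Hence Assumption 2.1 and Condition 3.1 hold, with $U=\langle y\rangle^2$ in case (b) and $U=\langle y\rangle$ in case (c).

Finally, the new least eigenvalue is at least $\langle y\rangle^2/C$, while every term on the left of Condition 3.2 is at most $C\langle y\rangle^2$. So Theorem 5(ii) applies. ∎

For instance, let $X^1$ be a log-price with bounded volatility $s(X^1,Y)$, and let $X^2_t=\int_0^ts^2$ be its integrated variance. Let the factor $Y$ be as in Example 2.2(a) or (c). It may be perfectly correlated with the price and may jump together with it. The slow covariance has rank at most one. Corollary 8 gives the joint sample-path principle for $(X^1,X^2)$.

### 4.3 Gene switching with state-dependent rates

Let $Y$ be an irreducible chain on a finite set. Suppose its allowed transitions $i\to j$ have rates $r_{ij}(X)/\epsilon$, with $\log r_{ij}$ bounded and Lipschitz. Let the slow coefficients be regular. The slow variable may jump, including at the switching times.

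Take as reference the model with all $r_{ij}=1$. The likelihood ratio is $e^{X^0_T/\epsilon}$, where $X^0$ jumps by $\epsilon\log r_{ij}$ at each switch $i\to j$ and has drift $-\sum_j(r_{Yj}-1)$ between switches. So $X^0$ is one more slow coordinate, and Theorem 5(iii) applies to $(X^0,X)$ with $\zeta=0$.

Since $\epsilon\log\mathbb Ee^{2X_T^0/\epsilon}\le CT$, Varadhan's lemma and contraction give the sample-path principle for the original model. Its good rate function is $\inf_{\phi^0}\{I(\phi^0,\phi)-\phi^0_T\}$. For a continuous slow variable, the large deviation principle is due to [BDG].

### 4.4 Failure of the comparison principle

**Example 4.1 (Vanishing jump rate).** Let $d=m=1$, and let $Y$ be an Ornstein–Uhlenbeck process with $b_1=-y$, $\sigma_1=1$ and $k_1=0$. Take $b=b_0=\sigma=0$, and let $\nu$ be Lebesgue measure on $(0,1)$. With $r=|x|\wedge1$, put
$$
k(x,z)=(1-z/r^2)^+,\qquad k(0,z)=0 .
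$$
Since $\int|\partial_rk|^2dz=4/3$, the map $k$ is Lipschitz into $L^2(\nu)$. Both our standing assumptions and those of [KP] hold, with $\zeta=y^2/4+1$. The Hamiltonian
$$
\overline H(x,p)=r^2\int_0^1(e^{ps}-1-ps)\,ds
$$
is continuous, and $L(x,1)\le C+4\log(1/r)$. So the path $\phi_t=t$ has finite action. However, $X_\epsilon\equiv0$ when $x_0=0$. By Theorem 6, the comparison principle fails.

Thus Corollary 4(i) in the arXiv version of [KP] is not valid as stated. Its proof treats the momentum produced by doubling the variables as bounded, which it need not be. The example also shows that the pointwise bound on $k$ in Condition 3.1 cannot be replaced by an $L^2(\nu)$ bound. The difficulty caused by vanishing rates is well known [SW, AAPR].

**Example 4.2 (Degenerate fast diffusion).** Condition 3.1 alone is not sufficient either. Related failures in singularly perturbed control problems appear in [AB].

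Let $E=[0,1]$, and let $\nu$ be the uniform probability measure on $\{0,\frac12,1\}$. At a jump with mark $z$, the pair $(X,Y)$ moves to $(X+\epsilon,z)$. Between jumps,
$$
dX=Y\,dt,\qquad dY=\frac3\epsilon(1-Y)(|X|+Y)\,dt+\frac1{\sqrt\epsilon}Y(1-Y)\,dW .
$$
The frozen diffusion is non-degenerate in $(0,1)$ and does not reach the endpoints. Conditioning on the last jump shows that the law of $Y_1$ is equivalent to $\mathrm{Leb}+\delta_1$ for $x\ne0$, and to $\mathrm{Leb}+\delta_0+\delta_1$ for $x=0$. So Assumptions 2.1–2.4 and Condition 3.1 hold, with $\zeta=0$ and $U=1$.

Started at $(0,0)$, the process stays there until time $T$ with probability $e^{-T/\epsilon}$.

Now start at $(0,1)$, so that $X$ is non-decreasing and positive for $t>0$. Put $f(x)=3x+x\log(1/x)$ and $g(x,y)=e^{-f(x)/\epsilon}/(x+y)$. For $0<x\le1$ we have $f'\ge2$. Concavity gives $e^{-(f(x+\epsilon)-f(x))/\epsilon}\le e^{-2}(x+\epsilon)$. Therefore
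$$
\epsilon\,\mathcal L_\epsilon g/g\le-2y-3(1-y)+(1-y)^2+(2e^{-2}-1)\le-2 .
$$
Optional stopping gives, for $\eta<1$,
$$
\mathbb P(X_{\epsilon,T}\le\eta)\le2e^{(f(\eta)-2T)/\epsilon}.
$$
Since $f(0+)=0$, a rate function must assign the zero path a value at least $2T$ when $y_0=1$, and at most $T$ when $y_0=0$. No rate function independent of $y_0$ exists, so the comparison principle fails by Theorem 6.

## A Appendix

Both lemmas use only the properties of $\overline H$ listed in Lemma 2.

**Lemma A.1.** *The function $I$ is a good rate function, and every point is the start of a path of zero action. For $h\in C_b(\mathbb R^d)$, the function $w(t,x)=S_th(x)$ is bounded. Its envelopes $w^*$ and $w_*$ are a subsolution and a supersolution of (3.2), and both equal $h$ at $t=0$.*

*Proof.* The function $L$ is non-negative, lower semicontinuous and convex in $q$. For every $M$,
$$
L(x,q)\ge\nabla\Upsilon(x)\cdot q-c_\Upsilon,\qquad L(x,q)\ge M|q|-\sup_{|p|\le M}\overline H(x,p).
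$$
So paths of bounded action that start in a bounded set are uniformly bounded and have uniformly integrable derivatives. For such an $L$, the action is lower semicontinuous under uniform convergence of paths with weak $L^1$ convergence of derivatives [I]. Hence $I$ is good.

For a continuous function $p(s,x)$, consider the inclusion
$$
\dot\phi_s\in\partial_p\overline H\big(\phi_s,p(s,\phi_s)\big).\tag{A.1}
$$
Its right side is locally bounded and upper semicontinuous, with non-empty compact convex values. It therefore has solutions on a time interval that is locally uniform in the initial data [AC, Section 2.1]. Along them, $L=p\cdot\dot\phi-\overline H$.

Taking $p=0$ gives paths of zero action, which are global by the bound involving $\Upsilon$. Thus $|w|\le\|h\|_\infty$, and only paths of action at most $2\|h\|_\infty+1$ matter. Their equicontinuity gives the initial condition.

For $0<s<t$ we have the dynamic programming identity
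$$
w(t,x)=\sup_{\phi_0=x}\Big\{w(t-s,\phi_s)-\int_0^sL\Big\}.
$$
For $f\in C^1$ and any path from $x$, the definition of $L$ gives
$$
f(t-s,\phi_s)-f(t,x)-\int_0^sL\le\int_0^s\big[\overline H(\cdot,\nabla f)-\partial_tf\big](t-s',\phi_{s'})\,ds' .\tag{A.2}
$$
Equality holds along solutions of (A.1) with $p(s',\cdot)=\nabla f(t-s',\cdot)$.

At a local maximum of $w^*-f$, take points $(t_j,x_j)$ realizing $w^*$, and nearly optimal paths from them. For small fixed $s$, the left side of (A.2) is at least $-o(1)$ as $j\to\infty$. Dividing by $s$ and letting $s\to0$ gives $\partial_tf\le\overline H(x,\nabla f)$.

At a local minimum of $w_*-f$, take points realizing $w_*$, and the paths that give equality in (A.2). The left side is then at most $o(1)$, which gives the reverse inequality. ∎

**Lemma A.2.** *The conclusion of Proposition 10 implies the comparison principle.*

*Proof.* Let $u,v$ be as in the definition. For $\mu\in(0,1)$ put
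$$
v_\mu=(1-\mu)v+\mu(\Upsilon+c_\Upsilon t+\|v\|_\infty).
$$
Then $v_\mu\ge v$, and $v_\mu$ is a supersolution by convexity of $\overline H$. It suffices to show that $u\le v_\mu$ for each $\mu$.

Suppose this fails. Then there is $\gamma>0$ such that, for all $\theta<1$ close to $1$,
$$
\sup\Big[u-\theta v_\mu-\frac\gamma{T-t}\Big]>\gamma>\sup_x\,[u(0,x)-\theta v_\mu(0,x)].\tag{A.3}
$$
For small $\eta,\iota>0$, the function
$$
u(t,x)-\theta v_\mu(s,x')-\frac\gamma{T-t}-\frac{(t-s)^2}{2\eta}-\frac{|x-x'|^2}{2\iota}
$$
attains its maximum $m(\iota)>\gamma$ at a point with $s,t<T$. Because of the term $\mu\Upsilon$, we have $|x|,|x'|\le R$ there, with $R$ independent of $\theta,\eta,\iota$. By (A.3) and semicontinuity, $s,t>0$ once $\eta$ and $\iota$ are small.

Put $p=(x-x')/(\theta\iota)$ and $a=(t-s)/(\theta\eta)$. The viscosity inequalities give
$$
\theta a+\gamma/T^2\le\overline H(x,\theta p),\qquad\overline H(x',p)\le a\le2T/\eta .
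$$
Fix $\eta$ and let $\iota\to0$. Since $m$ is monotone and bounded,
$$
\frac{|x-x'|^2}{4\iota}\le m(2\iota)-m(\iota)\to0 .
$$
Hence $|x-x'|(1+|p|)\to0$. Inequality (3.11) with $M=2T/\eta$ now gives $\gamma/T^2\le C_R(1-\theta)$. This is false for $\theta$ close to $1$. ∎
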